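\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\FA{\mathfrak A}
\def\eps{\varepsilon}
\def\axs{\langle x,x^\ast\rangle}
\def\re{\operatorname{Re}}
\def\spn{\operatorname{span}}
\newcommand{\rr}[1]{\sqrt[\mathrm{rr}]{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A real Nullstellensatz with group coefficients]{A Real Nullstellensatz with Degree Bounds Characterizes Virtually Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
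Cimpri\v c, Helton, McCullough and Nelson proved a real Nullstellensatz, with degree bounds, for finitely generated left ideals of the free $\ast$-algebra. We allow the polynomials to have coefficients in the group algebra of a finitely generated group $G$. We prove that the Nullstellensatz holds, with degree bounds independent of the number of variables, if and only if $G$ is virtually free. In that case the real radical is finitely generated, and matrices of size linear in the input detect it.

We then show that the Nullstellensatz fails altogether when $G$ contains a closed surface group, even if infinite-dimensional zeros are admitted. Hence for Coxeter, Artin, limit and closed $3$-manifold groups the characterization needs no reference to degree bounds.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the groups over which the real Nullstellensatz of \cite{chmn}, together with its degree bounds, remains true. Stating the results requires the radicals of \cite{chmn}, recalled in Subsection \ref{subsec:rad}, and polynomials with group coefficients, introduced in Subsection \ref{subsec:poly}. The results and their relation to earlier work are described in Subsection \ref{subsec:results}.

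\subsection{Zeros and Radicals}\label{subsec:rad}

Throughout, $F$ is $\RR$ or $\CC$, and hermitian forms are linear in the first argument. Let $I$ be a left ideal of a unital $\ast$-algebra $\cA$ over $F$. An \textit{$\cR$-zero} of $I$ is a pair $(\pi,v)$, where $\pi$ is a unital $\ast$-representation of $\cA$ on a pre-Hilbert space and $v$ is a vector with $\pi(I)v=0$. It is a \textit{$\Pi$-zero} if $\pi$ is finite-dimensional. The \textit{saturations} $\sqrt[\cR]{I}$ and $\sqrt[\Pi]{I}$ consist of the $q\in\cA$ with $\pi(q)v=0$ at all $\cR$-zeros, respectively all $\Pi$-zeros, of $I$.

The left ideal $I$ is \textit{real} if
\begin{equation}\label{eq:real}
\sum_i q_i^\ast q_i\in I+I^\ast\quad\Longrightarrow\quad q_i\in I\ \text{ for all } i,
\end{equation}
and the \textit{real radical} $\rr{I}$ is the least real left ideal containing $I$. By \cite[Lemmas 1.4 and 1.5]{chmn}, saturations are real and
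\begin{equation}\label{eq:chain}
I\subseteq\rr{I}\subseteq\sqrt[\cR]{I}\subseteq\sqrt[\Pi]{I}.
\end{equation}

\subsection{Polynomials with Group Coefficients}\label{subsec:poly}

Let $x=(x_1,\dots,x_g)$, where $g\ge 0$. The symbols $x_j$ and $x_j^\ast$ are called \textit{letters}. For a $\ast$-algebra $B$, let
\[
\FA=B\axs
\]
be the unital free product of $B$ and the free $\ast$-algebra $F\axs$. Thus the letters do not commute with $B$. Fix a finite set $S=S^\ast$ of algebra generators of $B$, and let $\FA_d$ be the span of the products of at most $d$ factors, each a letter or an element of $S$. Our main case is the group algebra $B=F[G]$, with $\gamma^\ast=\gamma^{-1}$ and $S$ a finite symmetric generating set of $G$.

A left ideal $I$ of $\FA$ is \textit{$D$-real} if \eqref{eq:real} holds whenever all $q_i$ lie in $\FA_D$.

\begin{exa}\label{ex:free}
If $G$ is trivial, then $\FA=F\axs$. The main theorem of \cite{chmn}, Theorem 1.6 there, says that $\rr{I}=\sqrt[\Pi]{I}$ for finitely generated $I$. By \cite[Corollary 2.6]{chmn}, a left ideal generated by elements of $\FA_d$ is real as soon as it is $(d-1)$-real. This bound does not involve $g$. \qed
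\end{exa}

\begin{exa}
For $G=\mathrm{PSL}_2(\ZZ)$, a $\Pi$-zero consists of unitary matrices $U,W$ with $U^2=W^3=1$, arbitrary matrices $X_1,\dots,X_g$, and a vector $v$. The equations $U^2=W^3=1$ are required on the whole space, and not only at $v$. So in the free $\ast$-algebra on $U,W,X$ one is dealing with left ideals that are in general not finitely generated. \qed
\end{exa}

\subsection{Summary of Results}\label{subsec:results}

Our main result is the following.

\begin{thm}\label{thm:main}
For a finitely generated group $G$ and $\FA=F[G]\axs$, the following are equivalent.
\begin{enumerate}
\item $G$ is virtually free.
\item There is a constant $\kappa$ with the following property. For all $g$ and $d$, a left ideal $I$ generated by elements of $\FA_d$ satisfies $I=\sqrt[\Pi]{I}$ if and only if it is $(d+\kappa)$-real. Moreover, for every such $I$, real or not,
\[
\rr{I}=\sqrt[\cR]{I}=\sqrt[\Pi]{I},
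\]
and this left ideal is generated by elements of $\FA_{d+\kappa}$.
\item There is a $D$ such that, for all $g$, every $D$-real left ideal $I=\FA f$ with $f=f^\ast\in\FA_3$ satisfies $I=\sqrt[\Pi]{I}$.
\end{enumerate}
\end{thm}

For many groups the Nullstellensatz fails even when no degree bound is asked for. By a \textit{surface group} we mean the fundamental group of a closed orientable surface of genus at least $1$, so $\ZZ^2$ is included.

\begin{thm}\label{thm:surface}
Suppose that one of the following holds.
\begin{enumerate}
\item $g\ge1$ and $G$ contains a surface group.
\item $g=0$ and $G$ contains a torsion-free acylindrically hyperbolic group $\Lambda$ which contains a surface group. For instance, $\Lambda$ may be $\ZZ^2\ast\ZZ$ or a surface group of genus at least $2$.
\end{enumerate}
Then $F[G]\axs$ has a finitely generated left ideal $I$ with $\rr{I}\ne\sqrt[\cR]{I}$.
\end{thm}

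Some extra hypothesis is needed when $g=0$, because $\CC[\ZZ^2]$ is covered by the classical real Nullstellensatz.

\begin{cor}\label{cor:classes}
Let $g\ge1$, and let $G$ be a finitely generated Coxeter group, Artin group or limit group, or the fundamental group of a closed $3$-manifold. Then $\rr{I}=\sqrt[\Pi]{I}$ for all finitely generated left ideals $I$ of $F[G]\axs$ if and only if $G$ is virtually free.
\end{cor}

We have not been able to decide whether Corollary \ref{cor:classes} holds for every finitely generated group. For hyperbolic groups it would follow from a positive answer to Gromov's question on surface subgroups.

The theorem of \cite{chmn} was extended to matrices of polynomials by Nelson \cite{nel}, combined with positivity by Helton, Klep and Nelson \cite{hkn}, and reproved algebraically by Cimpri\v c \cite{cim}. These Nullstellens\"atze are all for free algebras. Finite generation cannot simply be dropped from them; see \cite{chkmn,chmn2}. For group algebras, the closest work concerns sums of squares in the absence of an ideal. Netzer and Thom \cite[Theorem 6.1]{nt} prove that positive elements of a free group algebra are sums of squares, and note the extension to virtually free groups. Degree bounds for free products of finite groups, and further references, are in \cite{jklm}.

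In Section \ref{sec:complete} we complete partial representations to finite-dimensional ones.

In Section \ref{sec:nss} we prove the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main} for a wider class of algebras $B$. We also obtain a bound on the size of the matrices and a Positivstellensatz.

In Section \ref{sec:converse} we prove (3)$\Rightarrow$(1). The idea is to turn a large cycle in the Cayley graph into a sum of squares that cannot be seen in low degree.

In Section \ref{sec:surface} we prove Theorem \ref{thm:surface} and its corollary. The obstruction is a cup product that is nonnegative in every $\ast$-representation without being a sum of squares.

\section{Partial Representations and their Completions}\label{sec:complete}

The main result of this section is Proposition \ref{prop:complete}, on which all our positive results rest. We begin with the coefficient algebras to which it applies.

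\begin{definition}
Consider a finite connected graph with vertices $0,\dots,m$ and a spanning tree $T$. An edge $e$ runs from $o(e)$ to $t(e)$. Suppose given finite-dimensional $\ast$-algebras $B_k$ at the vertices and $C_e$ at the edges, with unital $\ast$-embeddings $i_e\colon C_e\to B_{o(e)}$ and $j_e\colon C_e\to B_{t(e)}$. Let $B$ be the universal $\ast$-algebra generated by unital copies of the $B_k$ and unitaries $u_e$, subject to
\[
u_e\,i_e(c)=j_e(c)\,u_e\quad(c\in C_e),\qquad u_e=1\quad(e\in T).
\]
We call $B$ \textit{admissible} if it has a finite-dimensional $\ast$-representation $\pi_0$ that is faithful on every $B_k$.
\end{definition}

\begin{exa}\label{ex:vf}
A finitely generated virtually free group $G$ is the fundamental group of a finite graph of finite groups \cite{kps}. Hence $F[G]$ is admissible: for $\pi_0$ take the regular representation of the quotient of $G$ by a free normal subgroup of finite index. Free products of finitely many finite-dimensional $C^\ast$-algebras are admissible as well. \qed
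\end{exa}

In this section and the next, $B$ is admissible and $\FA=B\axs$. The algebras $B_k$ and $C_e$ are semisimple, and a $B_k$-module of dimension at most $n$ embeds in $\pi_0^{\oplus n}$. In particular it has an inner product making it a $\ast$-representation. By polar decomposition, finite-dimensional $\ast$-representations that are isomorphic as modules are unitarily equivalent.

The next lemma adapts a familiar method for proving residual finite-dimensionality; compare \cite{choi,adel}.

\begin{lemma}\label{lem:complete}
Let $W_k$ be finite-dimensional $\ast$-representations of the $B_k$. For each edge let $E_e\subseteq W_{o(e)}$ be a $C_e$-submodule and $U_e\colon E_e\to W_{t(e)}$ a $C_e$-linear isometry. Let $X_1,\dots,X_g$ be operators on $W_0$. Then there are a $\ast$-representation $H$ of $\FA$, of dimension $\dim\pi_0\cdot\max_k\dim W_k$, and $B_k$-linear isometries $\iota_k\colon W_k\to H$ such that
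\[
u_e\iota_{o(e)}=\iota_{t(e)}U_e\ \text{ on }E_e,\qquad x_j\iota_0=\iota_0X_j,\qquad x_j^\ast\iota_0=\iota_0X_j^\ast .
\]
\end{lemma}

\begin{proof}
Put $n=\max_k\dim W_k$. Let $H_k$ be the restriction of $\pi_0^{\oplus n}$ to $B_k$, and embed $W_k$ in $H_k$ isometrically. The $C_e$-modules $H_{o(e)}$ and $H_{t(e)}$ are isomorphic, through $\pi_0(u_e)^{\oplus n}$. By semisimplicity, so are $H_{o(e)}\ominus E_e$ and $H_{t(e)}\ominus U_eE_e$. Hence $U_e$ extends to a $C_e$-linear unitary $H_{o(e)}\to H_{t(e)}$.

Use the unitaries with $e\in T$ to identify all the $H_k$ with a single space $H$. The defining relations of $B$ then hold on $H$. Let $x_j$ act as $X_j$ on $W_0$ and as $0$ on its orthogonal complement.
\end{proof}

A hermitian form $\varphi$ on a left module over a $\ast$-algebra is \textit{invariant} if $\varphi(a\xi,\eta)=\varphi(\xi,a^\ast\eta)$ for all $a,\xi,\eta$. It need not be semidefinite.

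\begin{definition}
A \textit{system} in a left $\FA$-module $M$ is a family of finite-dimensional $B_k$-submodules $V_k\subseteq M$ such that $V_0$ generates $M$. A family of $B_k$-linear maps $f_k$ from the $V_k$ to an $\FA$-module $H$ is \textit{compatible} if
\begin{align*}
f_{t(e)}(u_e\xi)&=u_ef_{o(e)}(\xi)&&\text{whenever }\xi\in V_{o(e)}\text{ and }u_e\xi\in V_{t(e)},\\
f_0(y\xi)&=yf_0(\xi)&&\text{whenever $y$ is a letter and }\xi,y\xi\in V_0 .
\end{align*}
The system is \textit{determining} if every compatible family is obtained by restricting an $\FA$-module map $M\to H$.
\end{definition}

\begin{prop}\label{prop:complete}
Let $(V_k)$ be a determining system in $M$, and let $\varphi$ be an invariant hermitian form on $M$ that is positive definite on each $V_k$.
\begin{enumerate}
\item There is a module map $\Psi$ from $M$ to a $\ast$-representation of dimension $\dim\pi_0\cdot\max_k\dim V_k$ which is isometric on each $V_k$.
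\item Module maps from $M$ to finite-dimensional $\ast$-representations separate the points of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $P\colon M\to V_0$ be the $\varphi$-orthogonal projection. It exists because $V_0$ is finite-dimensional and nondegenerate. Put
\begin{equation}\label{eq:data}
W_k=V_k,\quad E_e=V_{o(e)}\cap u_e^\ast V_{t(e)},\quad U_e=u_e|_{E_e},\quad X_j=Px_j|_{V_0}.
\end{equation}
By invariance, $X_j^\ast=Px_j^\ast|_{V_0}$. So the isometries given by Lemma \ref{lem:complete} form a compatible family, and they extend to the required $\Psi$.

For (2), we enlarge the system by the following moves, each of which changes one space.
\begin{enumerate}
\item[(a)] For an edge $e$ from $o$ to $t$, replace $V_t$ by $V_t'=V_t+B_tu_eV_o$. The same move is allowed for the reversed edge, with $u_e^\ast$ in place of $u_e$.
\item[(b)] For a letter $y$, replace $V_0$ by $V_0'=V_0+B_0yV_0$.
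\end{enumerate}
The new system is determining, because a compatible family on it is determined by its restriction to the old one. If all moves are repeated cyclically, the increasing unions $V_k^\infty$ satisfy $u_eV_{o(e)}^\infty=V_{t(e)}^\infty$. Taking $e\in T$ shows that they coincide. They are therefore an $\FA$-submodule, and so equal $M$.

It thus suffices to find, after one move, a module map $\Psi$ to a finite-dimensional $\ast$-representation that is injective on each space of the new system. The form $\langle\Psi\,\cdot,\Psi\,\cdot\rangle$ then serves as $\varphi$ for the next move.

For move (a), put $W=V_o\ominus E_e$ and $Z=B_t\otimes_{C_e}W$. The map $w\mapsto1\otimes w$ is injective because $C_e$ is semisimple. Give $Z$ an invariant inner product. By polar decomposition there is a $C_e$-linear automorphism $\theta$ of $W$ such that $w\mapsto1\otimes\theta w$ is isometric. Pulling the inner product back along $1\otimes\theta$, we may assume $\theta=1$.

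Now change the data \eqref{eq:data} by taking $W_t=V_t\oplus Z$ and extending $U_e$ to $V_o$ by $U_ew=1\otimes w$. If $t=0$, extend the $X_j$ by zero. Apply Lemma \ref{lem:complete}. The restrictions $\iota_k|_{V_k}$ are compatible, so they extend to a module map $\Psi$. The map
\[
\mu\colon V_t\oplus Z\to V_t',\qquad \mu(\xi+b\otimes w)=\xi+bu_ew,
\]
is onto, and $\Psi\mu=\iota_t$. Since $\iota_t$ is injective, $\Psi$ is injective on $V_t'$.

For move (b), put $E=\{\xi\in V_0\mid y\xi\in V_0\}$, $W=V_0\ominus E$ and $Z=B_0\otimes_FW$, with any invariant inner product. Take $W_0=V_0\oplus Z$, and extend the $X_j$ by zero. Let $Y$ be the resulting operator for $y$. Replace $Y$ by $Y+\Theta$, where $\Theta w=1\otimes w$ for $w\in W$ and $\Theta=0$ on $E\oplus Z$. Since $\Theta$ vanishes on $E$ and $\Theta^\ast$ vanishes on $V_0$, Lemma \ref{lem:complete} again gives a compatible family on the old system, hence a module map $\Psi$. The map
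\[
\mu\colon V_0\oplus Z\to V_0',\qquad \mu(\xi+b\otimes w)=\xi+b(yw-Yw),
\]
is onto, and $\Psi\mu=\iota_0$. So $\Psi$ is injective on $V_0'$.
\end{proof}

\section{A Nullstellensatz for $B\axs$}\label{sec:nss}

By Example \ref{ex:vf}, the next theorem contains the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}. In it, a \textit{word} is a string of letters and elements of $S$. The empty word counts as a suffix of every word.

\begin{thm}\label{thm:positive}
Let $B$ be admissible. There is a constant $\kappa$, depending only on $B$ and $S$, such that the following hold for every $g$ and every left ideal $I$ of $\FA=B\axs$ generated by $p_1,\dots,p_r\in\FA_d$.
\begin{enumerate}
\item $I=\sqrt[\Pi]{I}$ if and only if $I$ is $(d+\kappa)$-real.
\item $\rr{I}=\sqrt[\cR]{I}=\sqrt[\Pi]{I}$, and $\rr{I}$ is generated by elements of $\FA_{d+\kappa}$.
\item Let $q\notin\rr{I}$, and suppose $p_1,\dots,p_r,q$ are linear combinations of words having $\ell$ distinct suffixes in all. Then $I$ has a $\Pi$-zero $(\pi,v)$ with $\pi(q)v\ne0$ and $\dim\pi\le\kappa\ell$.
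\item An element $f=f^\ast\in\FA_{2d}$ satisfies $\langle\pi(f)v,v\rangle\ge0$ at all $\Pi$-zeros of $I$ if and only if
\[
f\in\sum_iq_i^\ast q_i+\rr{I}+(\rr{I})^\ast\quad\text{for some }q_i\in\FA_{d+\kappa}.
\]
\end{enumerate}
\end{thm}

The linear growth in (3) cannot be improved. Indeed, if $X_1^nv=0\ne X_1^{n-1}v$, then $v,X_1v,\dots,X_1^{n-1}v$ are linearly independent.

\subsection{Determining Systems and Positive Functionals}

Let $\cY$ consist of bases of the $B_k$ together with all $u_e$ and $u_e^\ast$. Write each $s\in S$ as a linear combination of strings in $\cY$, and let $\cP\ni 1$ be the finite set of suffixes of these strings. For a nonempty finite set $\cW$ of words that is closed under taking suffixes, put
\[
\widetilde V_k=B_k\cdot\spn\{pw\mid p\in\cP,\ w\in\cW\}\subseteq\FA .
\]
These spaces play the role of the chip spaces of \cite{nel}. Fix an integer $\kappa$ such that, for all $k$,
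\[
B_k\cP\subseteq\FA_\kappa\quad\text{and}\quad \dim\pi_0\cdot\dim B_k\cdot|\cP|\le\kappa .
\]

\begin{lemma}\label{lem:determining}
If a left ideal $J$ is generated by a subset of $\bigcup_k\widetilde V_k$, then the images $V_k$ of the $\widetilde V_k$ form a determining system in $\FA/J$.
\end{lemma}

\begin{proof}
Write $\bar a=a+J$, and let $V$ be the image of $\spn\cP\cW$. Let $(f_k)$ be compatible. Since $V\subseteq V_k$ for all $k$ and $u_e=1$ on $T$, the $f_k$ have a common restriction $f$ to $V$. If $y$ is a letter or lies in $\cY$, then $f(y\xi)=yf(\xi)$ whenever $\xi,y\xi\in V$.

Put $v=f(\bar1)$. If $w\in\cW$ and $f(\bar w)=wv$, then $f(p\bar w)=pwv$ for all $p\in\cP$, by induction on the length of $p$. As $S\subseteq\spn\cP$, induction on the length of $w$ shows that $f(\bar w)=wv$ for all $w\in\cW$. Consequently $f_k(\bar a)=av$ for all $a\in\widetilde V_k$. In particular $Jv=0$, and $\bar a\mapsto av$ is the required module map.
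\end{proof}

The following separation argument is the first step in the proof of \cite[Theorem 4.1]{chmn}.

\begin{lemma}\label{lem:functional}
Let $J$ be a $D$-real left ideal. There is a hermitian linear functional $L$ on $\FA$ with $L(J+J^\ast)=0$ and $L(q^\ast q)>0$ for all $q\in\FA_D\setminus J$. If $f=f^\ast$ is not congruent modulo $J+J^\ast$ to a sum $\sum q_i^\ast q_i$ with $q_i\in\FA_D$, then one can arrange that $L(f)<0$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be a basis of a complement of $J\cap\FA_D$ in $\FA_D$. Work in the real vector space of hermitian elements of $\FA$ modulo those in $J+J^\ast$. The image $K$ of
\[
\Big\{\sum A_{ij}z_i^\ast z_j\ \Big|\ A\succeq0,\ \operatorname{Tr}A=1\Big\}
\]
is a compact convex subset of a finite-dimensional subspace, and $0\notin K$ because $J$ is $D$-real. So some linear functional $L_0$ is strictly positive on $K$, and the cone generated by $K$ is closed. If $f$ lies outside this cone, choose $L_1\ge0$ on $K$ with $L_1(f)<0$, and use $L_1+\eps L_0$ with $\eps>0$ small. Finally extend to a hermitian $F$-linear functional on $\FA$.
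\end{proof}

Such an $L$ gives an invariant hermitian form $\varphi_L(\bar a,\bar b)=L(b^\ast a)$ on $\FA/J'$ for every left ideal $J'\subseteq J$.

\subsection{Proof of Theorem \ref{thm:positive}}

\begin{proof}
For (1), let $\cW$ be the set of all words of length at most $d$. Then $\FA_d\subseteq\widetilde V_k\subseteq\FA_{d+\kappa}$. If $I$ is $(d+\kappa)$-real, Lemmas \ref{lem:determining} and \ref{lem:functional} give the hypotheses of Proposition \ref{prop:complete} for $M=\FA/I$. Part (2) of that proposition says that $I=\sqrt[\Pi]{I}$. The converse holds because saturations are real.

For (2), let $\cW$ be any finite suffix-closed set whose span contains the $p_i$. Let $J$ be the left ideal generated by the spaces $\rr{I}\cap\widetilde V_k$. Then $I\subseteq J\subseteq\rr{I}$ and $J\cap\widetilde V_k=\rr{I}\cap\widetilde V_k$. Apply Lemma \ref{lem:functional} to $\rr{I}$, with $D$ so large that $\FA_D$ contains every $\widetilde V_k$. The form $\varphi_L$ on $\FA/J$ is positive definite on each $V_k$. By Lemma \ref{lem:determining} and Proposition \ref{prop:complete}(2), $J=\sqrt[\Pi]{J}$. Therefore
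\[
\sqrt[\Pi]{I}\subseteq J\subseteq\rr{I},
\]
and equality holds by \eqref{eq:chain}. Choosing $\cW$ as in (1) gives the bound on the generators.

For (3), repeat this with $\cW$ the set of the $\ell$ suffixes. Proposition \ref{prop:complete}(1) gives a $\Pi$-zero of dimension at most $\kappa\ell$ with $\|\pi(q)v\|^2=L(q^\ast q)>0$.

In (4), sufficiency is clear. If $f$ has no such representation, repeat the argument with $\cW$ as in (1), $D=d+\kappa$ and $L(f)<0$. Proposition \ref{prop:complete}(1) gives a $\Pi$-zero with $\langle\pi(b^\ast a)v,v\rangle=L(b^\ast a)$ for all $a,b\in\FA_d$. These products span $\FA_{2d}$, so $\langle\pi(f)v,v\rangle<0$.
\end{proof}

\section{A Characterization of Virtually Free Groups}\label{sec:converse}

In this section $\FA=F[G]\axs$. The remaining ingredient of Theorem \ref{thm:main} is the following.

\begin{prop}\label{prop:converse}
Suppose $G$ is finitely generated and not virtually free. For every $D\ge1$ there are $g$ and $f=f^\ast\in\FA_3$ such that $\FA f$ is $D$-real but not real.
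\end{prop}

Behind the proof is the failure of positive definite matrix completion on a cycle \cite{gjsw}. The positive side of that theory was applied to free groups by Bakonyi and Timotin \cite{bt}.

\subsection{Cycles in the Cayley Graph}

Let $\operatorname{dist}(\gamma,\gamma')$ be the word length of $\gamma^{-1}\gamma'$ with respect to $S$. We use two known facts. A finitely generated group that is quasi-isometric to a tree is virtually free; see \cite{ant}. A geodesic space is quasi-isometric to a tree if there is a $\Delta$ such that any two points have a midpoint at distance less than $\Delta$ from every path joining them \cite[Theorem 4.6]{man}.

\begin{lemma}\label{lem:cycle}
Suppose $G$ is not virtually free, and let $D\ge1$. There are $n\ge3$, elements $\gamma_i\in G$ for $i\in\ZZ/n$ with $\gamma_i^{-1}\gamma_{i+1}\in S$, and signs $\eps_{ij}=\eps_{ji}=\pm1$ such that:
\begin{enumerate}
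\item $\prod_i\eps_{i,i+1}=-1$;
\item for every $\beta\in G$, the submatrix of $(\eps_{ij})$ indexed by
\[
Z_\beta=\{i\mid\operatorname{dist}(\beta,\gamma_i)\le D\}
\]
is positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=4D+1$. By the two facts above, the Cayley graph contains a geodesic whose endpoints are joined by a path staying at distance at least $R+2$ from its midpoint. Let $\gamma_0$ be a vertex of the geodesic nearest to the midpoint. Follow the geodesic from its first vertex to its last, and return by an edge path contained in the union of the other path and the two leftover ends of the geodesic. This gives a closed edge path $(\gamma_i)$ of length $n>2R$ with
\begin{align*}
\operatorname{dist}(\gamma_i,\gamma_j)&=|i-j|&&\text{for }|i|,|j|\le R,\\
\operatorname{dist}(\gamma_0,\gamma_k)&\ge R&&\text{for all other indices }k.
\end{align*}

Put $\eps_{ij}=-1$ if one of $i,j$ lies in $\{-R+1,\dots,0\}$ and the other in $\{1,\dots,R-1\}$. Put $\eps_{ij}=1$ otherwise. Then $\eps_{i,i+1}=-1$ only for $i=0$, which gives (1).

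If all signs on $Z_\beta$ equal $1$, then (2) is clear. Otherwise $Z_\beta$ contains $i,j$ with $-R<i\le0<j<R$, and then $|i|\le|i-j|\le2D$. Every $k\in Z_\beta$ now has $\operatorname{dist}(\gamma_0,\gamma_k)\le4D<R$, so $-R<k<R$. Hence on $Z_\beta$ we have $\eps_{kl}=\eps_k\eps_l$, where $\eps_k=1$ for $k>0$ and $\eps_k=-1$ for $k\le0$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Take the data of Lemma \ref{lem:cycle}. Let $g=n$ and $\xi_i=\gamma_ix_i$, and put
\[
f=2\theta\sum_i\xi_i^\ast\xi_i-\sum_i\eps_{i,i+1}(\xi_i^\ast\xi_{i+1}+\xi_{i+1}^\ast\xi_i),\qquad I=\FA f.
\]
Since $\xi_i^\ast\xi_i=x_i^\ast x_i$ and $\xi_i^\ast\xi_{i+1}=x_i^\ast(\gamma_i^{-1}\gamma_{i+1})x_{i+1}$, we have $f\in\FA_3$.

For $\theta=1$, the coefficient matrix of $f$ is that of the quadratic form $\sum_i(z_{i+1}-\eps_{i,i+1}z_i)^2$, which is positive definite by Lemma \ref{lem:cycle}(1). Fix $\theta\in(0,1)$ so close to $1$ that the matrix stays positive definite. Then $f$ is a sum of hermitian squares of nonzero linear combinations of the $\xi_i$. These are not in $I$, since every monomial occurring in an element of $I$ has at least two letters. So $I$ is not real.

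We show that $I$ is $D$-real. The monomials $\beta_0y_1\beta_1\cdots y_k\beta_k$, with $\beta_i\in G$ and letters $y_i$, form a basis of $\FA$. Grade $\FA$ by the number $k$ of letters, with components $\FA^{(k)}$. Both $I$ and $\FA_D$ are graded subspaces.

Suppose $\sum q_i^\ast q_i\in I+I^\ast$, where the $q_i\in\FA_D$ are not all in $I$. Discard the homogeneous components of the $q_i$ that lie in $I$, and pass to the highest remaining grade. This lets us assume that all $q_i$ lie in one $\FA^{(k)}$. To reach a contradiction it suffices to find a linear functional $L$ on $\FA^{(2k)}$ which vanishes on $(I+I^\ast)^{(2k)}$ and has $L(q^\ast q)>0$ for all $q\in\FA^{(k)}\cap\FA_D$ outside $I$. For $k=0$ take the coefficient of $1\in G$.

Let $k\ge2$, and let $\Omega$ be the set of monomials of grade $k$ with $\beta_0=1$. Every monomial of grade $2k$ is uniquely of the form $w'^\ast\beta w$ with $w,w'\in\Omega$ and $\beta\in G$. Because each monomial of $f$ begins with a letter, $I^{(k)}=\FA^{(k-2)}f=\bigoplus_\beta\beta E$ for a subspace $E$ of $\spn\Omega$. Choose a positive semidefinite form $(\cdot,\cdot)$ on $\spn\Omega$ with null space $E$, and put
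\[
L(w'^\ast\beta w)=\delta_{\beta,1}\,(w,w').
\]
Then $L$ vanishes on $I^{(2k)}=\FA^{(k)}I^{(k)}$ and on its adjoint. For $q=\sum_\beta\beta q_\beta$ with $q_\beta\in\spn\Omega$, we get $L(q^\ast q)=\sum_\beta(q_\beta,q_\beta)$, which is positive unless $q\in I$.

Finally let $k=1$. Put $K_{ij}=(1-\theta)\delta_{ij}+\theta\eps_{ij}$. For $\gamma\in G$ define
\[
L(\gamma^{-1}\xi_i^\ast\xi_j\gamma)=K_{ij},\qquad L(\gamma^{-1}x_jx_j^\ast\gamma)=1,
\]
and let $L$ vanish on all other monomials of grade $2$. Then $L(f)=2\theta n-2\theta n=0$, and $L(\beta f)=L(f\beta)=0$ for $\beta\ne1$. So $L$ vanishes on $(I+I^\ast)^{(2)}$. For
\[
q=\sum_{\beta,j,\gamma}c_{\beta j\gamma}\,\beta^{-1}\xi_j\gamma+\sum_{\beta,j,\gamma}c'_{\beta j\gamma}\,\beta x_j^\ast\gamma
\]
we have
\[
L(q^\ast q)=\sum_{\beta,\gamma}\sum_{i,j}K_{ij}\,\overline{c_{\beta i\gamma}}\,c_{\beta j\gamma}+\sum_{\beta,j,\gamma}|c'_{\beta j\gamma}|^2 .
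\]
If $q\in\FA_D$ and $c_{\beta j\gamma}\ne0$, then $\beta^{-1}\gamma_j$ has length at most $D$, that is, $j\in Z_\beta$. By Lemma \ref{lem:cycle}(2), $K$ is positive definite on $Z_\beta$. Thus $L(q^\ast q)>0$ for $q\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Example \ref{ex:vf} and Theorem \ref{thm:positive} give (1)$\Rightarrow$(2). For (2)$\Rightarrow$(3) take $D=3+\kappa$. Since saturations are real, Proposition \ref{prop:converse} gives (3)$\Rightarrow$(1).
\end{proof}

\section{No Nullstellensatz for Surface Groups}\label{sec:surface}

The proof of Theorem \ref{thm:surface} has two steps. First we construct a quadratic inequality that holds in all unitary representations of a surface group, but fails for an inner product with infinitesimal values. Then we encode it in a left ideal.

A closed orientable surface of genus $h\ge1$ is the double of a sphere with $h+1$ holes. So its fundamental group is
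\[
\Gamma=\langle a_1,\dots,a_h,s_1,\dots,s_h\mid w_h=w_h'\rangle,
\]
where $a_k'=s_ka_ks_k^{-1}$, $w_k=a_1\cdots a_k$ and $w_k'=a_1'\cdots a_k'$.

\subsection{A Nonnegative Cup Product}

The inequality in Lemma \ref{lem:cup} is a form of the classical definiteness of the cup product with coefficients in a Fuchsian representation. The form $Q$ below is essentially Meyer's signature form \cite{mey}. We give a direct proof, because we need infinite-dimensional coefficients.

Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, acting on $K\oplus K$ for a Hilbert space $K$. Let $a,b$ be bounded invertible operators with $a^\ast Ja=J=b^\ast Jb$, and with $1-a$ and $1-b$ invertible. Put $C(a)=(1+a)(1-a)^{-1}$ and
\begin{equation}\label{eq:Q}
Q(a,b)=J\big(C(a)+C(b)\big)=2J(1-a)^{-1}(1-ab)(1-b)^{-1}.
\end{equation}
Since $a^\ast=Ja^{-1}J^{-1}$ and $C(a^{-1})=-C(a)$, the operator $Q(a,b)$ is self-adjoint.

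\begin{lemma}\label{lem:rho}
There is a homomorphism $\rho\colon\Gamma\to\mathrm{SL}_2(\RR)$ under which all of $a_k,a_k',w_k,w_k'$ have trace $-3$, and such that for $2\le k\le h$,
\[
Q(\rho(w_{k-1}),\rho(a_k))\succ0\succ Q(\rho(w_{k-1}'),\rho(a_k')).
\]
\end{lemma}

\begin{proof}
Let $w\in\mathrm{SL}_2(\RR)$ have trace $-3$. It has distinct real eigenvalues, so it commutes with a matrix of determinant $-1$. There is an $a\in\mathrm{SL}_2(\RR)$ with $\operatorname{Tr}a=\operatorname{Tr}wa=-3$: in an eigenbasis of $w$ these equations determine the diagonal of $a$, and the other entries can be chosen to make $\det a=1$. By \eqref{eq:Q}, $\det Q(w,a)=4/5$, so $Q(w,a)$ is definite. If $\det\tau=-1$, then $\tau^\ast J\tau=-J$, and hence
\begin{equation}\label{eq:flip}
Q(\tau w\tau^{-1},\tau a\tau^{-1})=-(\tau^{-1})^\ast Q(w,a)\tau^{-1}.
\end{equation}
Conjugating $a$, if necessary, by such a $\tau$ commuting with $w$, we get $Q(w,a)\succ0$.

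Starting from any $\rho(a_1)$ of trace $-3$, choose $\rho(a_2),\dots,\rho(a_h)$ successively in this way. Let $\tau$ and $\tau_k$ have determinant $-1$ and commute with $\rho(w_h)$ and $\rho(a_k)$ respectively. Put $\rho(s_k)=\tau\tau_k$. Then $\rho(a_k')=\tau\rho(a_k)\tau^{-1}$. So the relation $w_h=w_h'$ is respected, and \eqref{eq:flip} gives the remaining inequalities.
\end{proof}

Now let $K$ be an $F[\Gamma]$-module with an invariant hermitian form, possibly indefinite. Let $\Gamma$ act diagonally on $E=\RR^2\otimes_\RR K=K\oplus K$, through $\rho$ on $\RR^2$. The real bilinear form $\omega(y,y')=\re\langle Jy,y'\rangle$ on $E$ is alternating and $\Gamma$-invariant. So $\Gamma\times E\times\RR$ is a group under
\[
(\gamma,y,t)(\gamma',y',t')=(\gamma\gamma',\ y+\gamma y',\ t+t'+\omega(y,\gamma y')),
\]
in which the elements $(1,0,t)$ are central.

Let $c\colon\Gamma\to E$ be a cocycle, that is, $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')$. A \textit{lift} of $\gamma$ is an element $(\gamma,c(\gamma),t)$. Substituting lifts of the generators into the relator $w_hw_h'^{-1}$ gives an element $(1,0,p(c))$. The number $p(c)$ does not depend on the lifts, since each generator has exponent sum zero.

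\begin{lemma}\label{lem:cup}
\mbox{}
\begin{enumerate}
\item If $c$ is a coboundary, then $p(c)=0$.
\item If the form on $K$ is positive semidefinite, then $p(c)\ge0$.
\item There are $K$ and $c$ with $p(c)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $T_y=(1,y,0)$ adds the coboundary $\gamma\mapsto y-\gamma y$ to $c$ and fixes central elements. Since $p(0)=0$, this proves (1).

For (2) we may assume that $K$ is a complex Hilbert space, by dividing out null vectors, completing, and complexifying if $F=\RR$. If $A\in\mathrm{SL}_2(\RR)$ has trace $-3$ and $U$ is unitary, then $1-A\otimes U$ is invertible, because the eigenvalues of $A$ are off the unit circle.

Hence, if $\operatorname{Tr}\rho(\gamma)=-3$, exactly one lift $\hat\gamma$ of $\gamma$ is conjugate to an element of $\Gamma\times\{0\}\times\{0\}$. With $y=(1-\gamma)^{-1}c(\gamma)$, it is
\[
\hat\gamma=T_y(\gamma,0,0)T_y^{-1}=\Big(\gamma,\ c(\gamma),\ \tfrac12\omega\big(C(\gamma)c(\gamma),c(\gamma)\big)\Big).
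\]
By uniqueness, any lift of $s_k$ conjugates $\hat a_k$ to $\hat a_k'$. When $a$, $b$ and $ab$ all have trace $-3$, define $m(a,b)$ by $\hat a\hat b=\widehat{ab}\,(1,0,m(a,b))$. Since $w_h=w_h'$,
\begin{equation}\label{eq:psum}
p(c)=\sum_{k=2}^h\big(m(w_{k-1},a_k)-m(w_{k-1}',a_k')\big).
\end{equation}

To compute $m(a,b)$, conjugate by some $T_y$ so that $c(ab)=0$. With $z=c(b)$ we then have $c(a)=-az$, and
\[
m(a,b)=\tfrac12\omega(C(a)az,az)+\tfrac12\omega(C(b)z,z)=\tfrac12\langle Q(a,b)z,z\rangle .
\]
Here $a$ and $b$ act as $\rho(a)\otimes U$ and $\rho(b)\otimes U'$ with $U,U'$ unitary. By \eqref{eq:Q}, the operator $Q(\rho(a)\otimes U,\rho(b)\otimes U')$ is self-adjoint and invertible for \emph{all} unitaries $U,U'$, and it depends on them continuously in norm. The unitary group of $K$ is path connected. So if this operator is positive or negative definite at $U=U'=1$, it is so everywhere. By Lemma \ref{lem:rho}, every summand in \eqref{eq:psum} is nonnegative.

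For (3), let $K=F^2\otimes F^2$, with $\Gamma$ acting by $\rho\otimes1$ and with the hermitian form whose matrix is $J\otimes J$. The vectors $y_i=(e_1\otimes e_2-e_2\otimes e_1)\otimes e_i\in E$ are fixed by $\Gamma$, and $\omega(y_1,y_2)\ne0$. Let $c$ be the homomorphism with $c(a_1)=y_1$, $c(s_1)=y_2$ and $c=0$ on the other generators. The relator evaluates to a commutator of $T_{y_1}$ and $T_{y_2}$, so $p(c)=\pm2\omega(y_1,y_2)\ne0$. Now multiply the form on $K$ by a suitable real number.
\end{proof}

\begin{prop}\label{prop:module}
Let $G$ contain a surface group. There are a finitely presented submodule $N$ of a free $F[G]$-module, $F$-linearly independent generators $b_1,\dots,b_r$ of $N$, and numbers $\sigma_i\in\{0,\pm1\}$, such that the function
\[
P(\varphi)=\sum_i\sigma_i\varphi(b_i,b_i)
\]
of an invariant hermitian form $\varphi$ on $N$ has the following properties.
\begin{enumerate}
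\item If $\varphi$ is positive semidefinite and $P(\varphi)=0$, then $\varphi(b_1,b_1)=0$.
\item There are $\varphi_0,\varphi_1$ with $P(\varphi_0)=P(\varphi_1)=0$ such that $\varphi_0$ is positive semidefinite and $\varphi_1$ is positive definite on the null space of $\varphi_0$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat $G=\Gamma$. In general one passes to $F[G]\otimes_{F[\Gamma]}N$, and extends $\varphi_0$ and $\varphi_1$ by making different cosets orthogonal.

Let $M$ be the $F[\Gamma]$-module carrying the universal cocycle $c\colon\Gamma\to\RR^2\otimes M$. It is generated by the two coordinates of each $c(a_k)$ and $c(s_k)$, subject to the two relations imposed by the relator. Module maps $M\to K$ correspond to cocycles in $\RR^2\otimes K$. In particular, the universal coboundary gives a map $\partial\colon M\to F[\Gamma]^2$.

This map is injective. To see this, embed $M$ in an injective module $K$. Then
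\[
H^1(\Gamma,\RR^2\otimes K)=\operatorname{Ext}^1_{F[\Gamma]}\big((F^2)^\vee,K\big)=0,
\]
where $(F^2)^\vee$ is the dual of $\rho$. So $c$ becomes a coboundary in $\RR^2\otimes K$, and the embedding factors through $\partial$.

For an invariant form $\varphi$ on $M$, let $p_\varphi$ be the corresponding value of $p(c)$. By the group law, $p_\varphi=\re\sum_l\varphi(m_l,m_l')$ for finitely many $m_l,m_l'\in M$ that do not depend on $\varphi$. Take a finite-dimensional subspace containing these elements and the generators of $M$. Diagonalizing a hermitian matrix gives a basis $b_2,\dots,b_r$ of it with $p_\varphi=\sum_{i\ge2}\sigma_i\varphi(b_i,b_i)$.

Put $N=M\oplus F[\Gamma]b_1$, with $b_1$ a free generator, and $\sigma_1=1$. Then $P(\varphi)=\varphi(b_1,b_1)+p_{\varphi|M}$, so (1) follows from Lemma \ref{lem:cup}(2).

For (2), make the two summands of $N$ orthogonal for both forms. On $M$, let $\varphi_0$ be the pullback under $\partial$ of the standard inner product of $F[\Gamma]^2$, and let $\varphi_1$ be the pullback of the form in Lemma \ref{lem:cup}(3). On $F[\Gamma]b_1$, let $\varphi_0=0$ and let $\varphi_1$ be the standard inner product. Then $P(\varphi_0)=0$ by Lemma \ref{lem:cup}(1), and $P(\varphi_1)=1-1=0$. Since $\partial$ is injective, the null space of $\varphi_0$ is $F[\Gamma]b_1$.
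\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

Part (1) uses an inner product over a nonarchimedean ordered field, in the manner of \cite{nt}.

\begin{proof}[Proof of Theorem \ref{thm:surface}(1)]
Take the data of Proposition \ref{prop:module}. Choose $t\in G$ of infinite order, and put $\gamma_i=t^{2i-1}$ and $z_i=x_1\gamma_i$ for $1\le i\le r$. Let $I$ be generated by
\[
x_1^\ast-1,\qquad x_1\sum_i\sigma_iz_i^\ast z_i,\qquad\sum_i\alpha_iz_i,
\]
where $\sum\alpha_ib_i=0$ runs through a finite set of defining relations of $N$.

If $(\pi,v)$ is an $\cR$-zero of $I$, then $b_i\mapsto\pi(z_i)v$ defines a module map on $N$. Since $\pi(x_1^\ast)v=v$, the second generator gives $\sum\sigma_i\|\pi(z_i)v\|^2=0$. By Proposition \ref{prop:module}(1), $\pi(z_1)v=0$. Thus $z_1\in\sqrt[\cR]{I}$.

Order the field $\RR(\eps)$ so that $\eps$ is a positive infinitesimal. Let
\[
H=F(\eps)\otimes_F(N\oplus F[G]e),
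\]
with the orthogonal sum of $\varphi_0+\eps\varphi_1$ and the standard inner product of the free module $F[G]e$. This form is positive definite. Indeed, a nonzero vector of $F(\eps)\otimes N$ can be scaled to a polynomial $n_0+\eps n_1+\cdots$ with $n_0\ne0$. The lowest term of its square length is $\varphi_0(n_0,n_0)$ or, if that vanishes, $\eps\varphi_1(n_0,n_0)$.

Let $x_2,\dots,x_g$ act on $H$ as zero, and let $x_1,x_1^\ast$ act by the mutually adjoint operators
\[
x_1\xi=\langle\xi,e\rangle e+\sum_k\langle\xi,\gamma_ke\rangle b_k,\qquad
x_1^\ast\xi=\langle\xi,e\rangle e+\sum_k\langle\xi,b_k\rangle\gamma_ke .
\]
Then $x_1^\ast e=e$ and $z_ie=b_i$. For $k\ne i$ the element $\gamma_i^{-1}\gamma_k$ is a nontrivial even power of $t$, so $x_1\gamma_i^{-1}\gamma_ke=0$. Hence
\[
x_1z_i^\ast z_ie=\sum_k\langle b_i,b_k\rangle\,x_1\gamma_i^{-1}\gamma_ke=\langle b_i,b_i\rangle e .
\]
As $P(\varphi_0)=P(\varphi_1)=0$, it follows that $Ie=0$.

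The annihilator of $e$ is a real left ideal, because the form on $H$ is invariant and positive definite. It contains $I$ but not $z_1$. So $z_1\notin\rr{I}$.
\end{proof}

In part (2), a malnormal free subgroup takes the place of the variable. Recall that $\Phi\subseteq\Lambda$ is \textit{malnormal} if $\gamma\Phi\gamma^{-1}\cap\Phi=\{1\}$ for all $\gamma\notin\Phi$. A torsion-free acylindrically hyperbolic group has malnormal free subgroups of every finite rank; see \cite[Theorem 6.14 and Proposition 4.33]{dgo} and \cite[Theorem 1.2]{osin}. They can be chosen to avoid any finite subset of $\Lambda\setminus\{1\}$: split one of very large rank into many free factors. These factors are malnormal and meet pairwise trivially.

\begin{proof}[Proof of Theorem \ref{thm:surface}(2)]
Take the data of Proposition \ref{prop:module} for the group $\Lambda$. Put $\mu_i=\delta\sigma_i$. For small $\delta>0$, the matrix $\operatorname{diag}(\mu)-\mu\mu^\ast$ has the same inertia as $\operatorname{diag}(\sigma)$. By Sylvester's law there is a basis $d_1,\dots,d_r$ of $\spn\{b_i\}$ such that, with $n=r+1$, $d_n=\sum_{i\le r}\mu_id_i$ and $\mu_n=-1$,
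\begin{equation}\label{eq:d}
\sum_{i=1}^n\mu_id_i=0,\qquad P(\varphi)=\sum_{i=1}^n\mu_i\varphi(d_i,d_i).
\end{equation}

Regard $N$ as a submodule of $F[\Lambda]^3$. Choose a malnormal free subgroup $\Phi$ with basis $t_1,\dots,t_n$ such that the finitely many group elements occurring in the $d_i$ lie in different cosets $\Phi\gamma$. Define
\[
M'=(N\oplus F[\Lambda]e)\Big/\sum_iF[\Lambda]\big((t_i-1)e-d_i\big).
\]
The augmentation ideal of $F[\Phi]$ is a free left module on the $t_i-1$. Hence $N$ embeds in $M'$, with quotient $F[\Lambda/\Phi]$. The module $M'$ is finitely presented and generated by $e$. So $M'=F[\Lambda]/I$ for a finitely generated left ideal $I$. Choose $q$ with $qe=b_1$; then $q\notin I$.

\medskip
\noindent\textit{Step 1: $q\in\sqrt[\cR]{I}$.}
An $\cR$-zero of $I$ gives a positive semidefinite invariant form $\varphi$ on $M'$. From $t_ie=e+d_i$ we get $\varphi(d_i,d_i)=-2\re\varphi(d_i,e)$. By \eqref{eq:d}, $P(\varphi|_N)=0$, and therefore $\varphi(b_1,b_1)=0$.

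\medskip
\noindent\textit{Step 2: every invariant hermitian form $\varphi$ on $N$ with $P(\varphi)=0$ extends to $M'$.}
The module $N$ lies in a free $F[\Phi]$-module, and the augmentation ideal is a free right module on the $t_i^{-1}-1$. So the map $(m_i)\mapsto\sum_i(t_i^{-1}-1)m_i$ from $N^n$ to $N$ is injective. Its image meets $\spn\{d_i\}$ only in $0$, as one sees by projecting to $F[\Phi\backslash\Lambda]^3$. Hence there is a linear functional $\ell$ on $N$ with
\begin{equation}\label{eq:ell}
\ell\big((t_i^{-1}-1)m\big)=\varphi(m,d_i),\qquad\ell(d_i)=-\tfrac12\varphi(d_i,d_i).
\end{equation}
The second set of conditions is consistent by \eqref{eq:d}, since $P(\varphi)=0$.

Consider the permutations of $\Lambda\times F$ given by
\[
R_i(\gamma,z)=\big(\gamma t_i,\ z+\ell(\gamma d_i)\big),\qquad
L_j(\gamma,z)=\big(t_j^{-1}\gamma,\ z+\overline{\ell(\gamma^{-1}d_j)}\big).
\]
By \eqref{eq:ell}, the second coordinates of $L_jR_i(\gamma,z)$ and $R_iL_j(\gamma,z)$ differ by $\overline{\varphi(\gamma^{-1}d_j,d_i)}-\varphi(\gamma d_i,d_j)=0$. So these permutations define an action of $\Phi\times\Phi$, lying over the action $\gamma\mapsto s^{-1}\gamma t$ on $\Lambda$.

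By malnormality, each $\gamma\notin\Phi$ has trivial stabilizer. The stabilizer of $1$ is generated by the pairs $(t_i,t_i)$, and $R_iL_i(1,0)=(1,0)$ by \eqref{eq:ell}. Choosing one orbit over each double coset, we obtain a function $\psi\colon\Lambda\to F$ with invariant graph. The function $\gamma\mapsto\overline{\psi(\gamma^{-1})}$ also has invariant graph. Averaging the two, we may assume
\begin{equation}\label{eq:psi}
\psi(\gamma^{-1})=\overline{\psi(\gamma)},\qquad\psi(\gamma t_i)=\psi(\gamma)+\ell(\gamma d_i).
\end{equation}
Extend $\varphi$ to an invariant hermitian form on $N\oplus F[\Lambda]e$ by
\[
\varphi(m,\gamma e)=\ell(\gamma^{-1}m),\qquad\varphi(\gamma e,\gamma'e)=\psi(\gamma'^{-1}\gamma).
\]
By \eqref{eq:ell} and \eqref{eq:psi}, each $(t_i-1)e-d_i$ is orthogonal to the whole module. So the form descends to $M'$.

\medskip
\noindent\textit{Step 3: $I$ is real.}
If $\sum q_i^\ast q_i\in I+I^\ast$, then $\sum\varphi(q_ie,q_ie)=0$ for every invariant hermitian form $\varphi$ on $M'$. The standard inner product of $F[\Lambda/\Phi]$ shows that $q_ie\in N$. An extension of $\varphi_0$ then shows that $q_ie$ lies in the null space of $\varphi_0$. Finally an extension of $\varphi_1$ gives $q_ie=0$.

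\medskip
This proves the theorem for $G=\Lambda$. In general use the left ideal $F[G]I$. It does not contain $q$, and its $\cR$-saturation does. To see that it is real, suppose $\sum q_i^\ast q_i\in F[G]I+(F[G]I)^\ast$. Write $q_i=\sum_\gamma\gamma q_{i\gamma}$ with $q_{i\gamma}\in F[\Lambda]$, where $\gamma$ runs through representatives of $G/\Lambda$. Keeping only the terms supported in $\Lambda$ gives $\sum q_{i\gamma}^\ast q_{i\gamma}\in I+I^\ast$. Thus all $q_{i\gamma}\in I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
By Theorems \ref{thm:main} and \ref{thm:surface}, it suffices to know that each group on the list is virtually free or contains a surface group. For Coxeter groups this is proved in \cite{glr}, and for limit groups it follows from \cite[Corollary C]{wil}. An Artin group with at least one relation contains a two-generator Artin group with one relation \cite{vdl}, and hence contains $\ZZ^2$.

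If the fundamental group of a closed orientable $3$-manifold is not virtually free, then the manifold has an aspherical prime summand. By geometrization, either the group of this summand contains $\ZZ^2$, or the summand is hyperbolic. In the second case its group contains a surface group by \cite{km}. For a nonorientable manifold, pass to the orientation cover.
\end{proof}

\end{document}
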